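# Nonlinear selection of fronts and wavenumbers in coupled transport equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that localized perturbations select a wavenumber in a two-speed run-and-tumble system. For a class of bistable tumbling kinetics, compactly supported perturbations of an unstable state converge to a single time-periodic pulled front, under a nondegeneracy condition that generic small perturbations satisfy. The front has the speed and frequency predicted by Scheel and Stevens, and a logarithmic delay. For threshold kinetics, the solution freezes into a two-valued wave whose minimal period is exactly the predicted wavelength.

## 1 Introduction

An instability need not come with a length scale. In Turing's mechanism it does, since one Fourier mode outgrows the others. Dee and Langer [9] described a second route to periodic patterns. A localized disturbance spreads, its edge oscillates at a frequency fixed by the dispersion relation, and each oscillation leaves one period of a pattern behind. Fronts governed in this way by the linearization are called pulled; see [4, 19] for reviews.

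We study this route in the run-and-tumble system
$$u_t=u_x+f(u,v),\qquad v_t=-v_x-f(u,v),\qquad f(u,v)=r(v,u)-r(u,v).\tag{1.1}$$
Here $u,v$ are densities of left- and right-moving agents and $r$ is a reversal rate. The system goes back to work on rippling in myxobacteria [15]. Consider an equilibrium $(u_*,v_*)$ at which $n_1=f_u$ and $n_2=f_v$ are positive; the case $n_1,n_2<0$ follows by reflection. Scheel and Stevens [18] computed from the linearization the speed, frequency and wavenumber
$$c_*=\frac{n_1-n_2}{n_1+n_2},\qquad \omega_*=\frac{2n_1n_2}{n_1+n_2},\qquad k_*=n_2,\tag{1.2}$$
and supported these predictions by simulations. They left open both the existence of such a front and its selection from compactly supported data. Later work on (1.1) and related systems concerns equidistribution, blowup and the construction of waves [14, 16].

Selection of pulled fronts with a constant wake is known for scalar equations [6, 13] and, under spectral assumptions, for parabolic equations without a comparison principle [5]. Among pattern-forming fronts, Avery, Carter and de Rijk [1] recently proved selection of *pushed* fronts in the FitzHugh–Nagumo system, for data near the front. For the pulled fronts of that system, [2, 3] give stability but not selection. These methods, like those for damped hyperbolic fronts [12], rely on diffusive behavior in the leading edge. In (1.1) the leading edge is purely dispersive, there is no smoothing, and the wake is discontinuous.

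We work with kinetics of the form
$$f=p+q-N(p-q),\qquad p=n_1(u-u_*),\quad q=n_2(v-v_*),\tag{1.3}$$
under two assumptions.

- **(H1)** $N$ is odd, nondecreasing and locally Lipschitz, and $N(z)=O(z^2)$ at $0$.
- **(H2)** For some $z_c>0$, the function $z-N(z)$ increases strictly on $[0,z_c]$ and decreases strictly to $-\infty$ on $[z_c,\infty)$.

One example is $N(z)=z^3$. Another is given by *threshold kinetics*, where $N=0$ on $[0,z_c]$ and $N'\ge3$ beyond $z_c$. The equilibria form an S-shaped curve that meets $q=0$ at $p=0$ and at two stable states $p=\pm p_*$. All three lie in an invariant rectangle $\mathcal R$, and (1.3) is needed only there. We call a perturbation *admissible* if $(p,q)|_{t=0}$ is Lipschitz, compactly supported and takes values in $\mathcal R$. No smallness is required.

In informal terms, we show the following.

1. *There is a front with speed $c_*$ and frequency $\omega_*$. It attracts every admissible perturbation for which one complex amplitude $A$ is nonzero.*
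2. *This condition is open, and it holds for small perturbations with a nonzero explicit moment.*
3. *The front deposits a permanent periodic wave. For threshold kinetics, its minimal period is $2\pi/k_*$.*

For precise statements we use the comoving coordinates
$$\tau=\tfrac{n_1+n_2}{2}(t-c_*x),\qquad \xi=\tfrac{n_1+n_2}{2}(x-c_*t).$$
They satisfy $\tau=\omega_*t-c_*\xi$ and $\tau+\xi=k_*(x+t)$. Set $w(y)=\min(1,e^y)$.

**Theorem 1 (Front selection).** *Assume (H1) and (H2). There is a weak solution $(p^\sharp,q^\sharp)(\tau,\xi)$ with values in $\mathcal R$, of minimal period $2\pi$ in $\tau$ and square integrable on $[0,2\pi]\times[0,\infty)$. Each admissible perturbation has an amplitude $A\in\mathbb C$, defined in (3.3), with the following properties.*

*(i) If $A\ne0$, put $T_j=2\pi j-\arg A$ and $\sigma(T)=\log|A|-\frac32\log T$. Then*
$$\Big\|w(y)\big[(p,q)(T_j+s,\sigma(T_j)+y)-(p^\sharp,q^\sharp)(s,y)\big]\Big\|_{L^2([-2\pi,0]\times\mathbb R)}=O(T_j^{-1/5}).$$

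*(ii) $A$ is continuous under uniform convergence of data with bounded supports and Lipschitz constants. For data $(u_*,v_*)+\varepsilon(u_0,v_0)$ and $\varepsilon\searrow0$,*
$$A=\tfrac{2i}{\sqrt\pi}\,\varepsilon\log\tfrac1\varepsilon\,\big(\mathfrak m+o(1)\big),\qquad \mathfrak m=n_1n_2\int e^{\frac{n_1+n_2}2x+i\frac{n_1-n_2}2x}(u_0-iv_0)\,dx.$$

In the original variables, the front is located at $x=c_*t-\frac{3}{n_1+n_2}\log t+\mathrm{const}+o(1)$.

**Theorem 2 (Wavenumber selection).** *Assume (H1) and (H2).*

*(i) As $y\to-\infty$, $q^\sharp(\cdot,y)\to0$ in $L^2(0,2\pi)$, and $p^\sharp(\theta-y,y)\to U(\theta)\in\{0,\pm p_*\}$ for almost every $\theta$. Moreover $U(\theta+\pi)=-U(\theta)$ and $U\not\equiv0$.*

*(ii) For every admissible perturbation, $p$ has a limit $p_\infty(\theta)$ along almost every characteristic $k_*(x+t)=\theta$. If $A\neq0$, put*
$$\tilde U(\theta)=U\big(\theta+\tfrac32\log\theta+\arg A-\log|A|\big).$$
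*Then the measure of $\{\theta\in[\Theta,\Theta+2\pi]:\tilde U\ne0,\ p_\infty\ne\tilde U\}$ tends to zero as $\Theta\to\infty$.*

*(iii) For threshold kinetics, $|U|=p_*$ almost everywhere and the minimal period of $U$ is $2\pi$.*

The class (1.3) is special, and it does not contain the Hill-type rate simulated in [18]. Within the class, the results need no spectral hypothesis and no closeness to a front.

The main observation is that, in an exponentially weighted frame, (1.3) turns (1.1) into a Klein–Gordon equation with *monotone* damping. We treat the nonlinearity as a passive feedback, in the sense of Zames [20], and show that any two solutions with the same incoming wave agree near the front. The front then arises as the limit of a Cauchy sequence. Weighted energy bounds for pattern-forming fronts appear in [7, 11]. The idea that the wake acts as a Dirichlet boundary, which explains the factor $\frac32$, is from [10, 13]. The logarithmic phase drift was derived formally, for general pulled fronts, in [11].

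**Outline.** Section 2 collects a priori bounds and linear estimates. Section 3 proves decay in the leading edge and defines $A$. Section 4 constructs the front, and Section 5 describes its wake. Section 6 is a discussion.

## 2 Tumbling kinetics and linear analysis

### 2.1 Tumbling kinetics

With $z=p-q$ as a parameter, the zero set of $f$ is the graph $q=-h(p)$, where
$$h\big(\tfrac12(z+N(z))\big)=\tfrac12(z-N(z)).$$
The function $h$ is odd and $1$-Lipschitz. It increases on $[0,p_c]$, where $p_c=\frac12(z_c+N(z_c))$, and then decreases, with a zero $p_*>p_c$. Put $\bar q=h(p_c)$, define $\bar p>p_*$ by $h(\bar p)=-\bar q$, and set $\mathcal R=[-\bar p,\bar p]\times[-\bar q,\bar q]$.

Let $\mu$ be a Lipschitz constant for $N$ on the range of $z$ over $\mathcal R$. Difference quotients of $f$ in $q$ lie in $[1,1+\mu]$, so on $\mathcal R$
$$f=b\,(q+h(p)),\qquad 1\le b\le1+\mu.\tag{2.1}$$
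Admissible perturbations give global Lipschitz solutions with values in $\mathcal R$; see the Appendix. By (2.1), $f(p_c,q)\ge0\ge f(-p_c,q)$ for $|q|\le\bar q$. Hence **phases freeze**: once $p\ge p_c$, or $p\le-p_c$, this remains true along the left-moving characteristic.

### 2.2 The comoving frame

In the new coordinates, (1.1) reads
$$p_\tau-p_\xi=f,\qquad q_\tau+q_\xi=-f.\tag{2.2}$$
We may assume that the data are given on $\tau=0$; see the Appendix. From now on $t$ and $x$ denote a time lag and a distance. Set
$$(P,Q)=e^\xi(p,q),\qquad Z=P-Q,\qquad F=e^\xi N(z).$$
Then
$$P_\tau-P_\xi=Q-F,\qquad Q_\tau+Q_\xi=F-P.\tag{2.3}$$
For two solutions, (H1) gives the pointwise inequality
$$(F-\tilde F)^2\le\mu\,(F-\tilde F)(Z-\tilde Z).\tag{2.4}$$

Suppose that the data $(P_0,Q_0)$ are supported in $[-L,L]$, with $L\ge2$, and have norm at most $E$ in $H^1\cap W^{1,1}$. *Up to the end of Proposition 3.2, constants depend only on $N$ and $E$, and not on $L$.* Unmarked norms are $L^2$ norms.

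**Lemma 2.1.** *We have $|z|\le C\min(1,e^{-\xi})$, $\ |F|\le Ce^{-|\xi|}$, and $\int_0^\infty\|F(\tau)\|^2d\tau\le C$.*

*Proof.* By (2.3),
$$\frac{d}{d\tau}\|(P-\tilde P,Q-\tilde Q)\|^2=-2\int(F-\tilde F)(Z-\tilde Z)\,d\xi\le0.$$
Comparing with the zero solution and using (2.4) gives the last claim and an $L^2$ bound on $(P,Q)$. Comparing with spatial translates of $(p,q)$ bounds $\|e^\xi\partial_\xi(p,q)\|$. Thus $(P,Q)$ is bounded in $H^1$, hence in $L^\infty$. The first two claims follow from the boundedness of $\mathcal R$ and from $|N(z)|\le Cz^2$. ∎

### 2.3 Dispersion in the leading edge

With $Y=P+Q$, system (2.3) becomes $Z_\tau=Y_\xi+Y-2F$, $\ Y_\tau=Z_\xi-Z$. Put $\Omega=(1-\partial_\xi^2)^{1/2}$ and $Z_1=Y_0'+Y_0$. Then
$$Z(\tau)=\cos(\tau\Omega)Z_0+\frac{\sin(\tau\Omega)}{\Omega}Z_1-2\int_0^\tau\cos((\tau-s)\Omega)F(s)\,ds.\tag{2.5}$$
For $|x|<t$, the kernel of $\cos(t\Omega)+i\Omega^{-1}\sin(t\Omega)$ is
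$$\mathcal K(t,x)=\tfrac12(\partial_t+i)J_0(\varrho),\qquad \varrho=\sqrt{t^2-x^2}.$$
We use $\partial_x(J_n(\varrho)/\varrho^n)=xJ_{n+1}(\varrho)/\varrho^{n+1}$ and the standard asymptotics of $J_n$. For $t\ge1$ and $|x|\le t/2$ they give
$$\begin{aligned}\mathcal K&=(2\pi t)^{-1/2}e^{i(t+\pi/4)}+O\big((1+x^2)t^{-3/2}\big),\qquad |\mathcal K_x|\le C|x|t^{-3/2},\\ \mathcal K_{xx}&=(2\pi)^{-1/2}t^{-3/2}e^{i(t-\pi/4)}+O\big((1+x^2)t^{-5/2}\big).\end{aligned}\tag{2.6}$$

Fix a large time $T$ and a number $\lambda\in[5\log T,10\log T]$, and let $I=[-\lambda,\lambda]$. We write $a\preceq b$ for $a\le C(\log T)^Cb$.

We now reflect about the point $\xi=-\lambda$, which lies deep in the wake. With $a=\xi+\lambda$ and $a'=\xi'+\lambda$, the reflected kernel is $\mathcal K^D=\mathcal K(t,a-a')-\mathcal K(t,a+a')$. For $|a|+|a'|\le t/2$, integrating (2.6) gives
$$\begin{aligned}|\mathcal K^D|&\le C|a|(|a|+|a'|)\,t^{-3/2},\\ \mathcal K^D&=\sqrt{2/\pi}\;aa'\,t^{-3/2}e^{i(t+3\pi/4)}+O\big((1+|a|+|a'|)^4t^{-5/2}\big).\end{aligned}\tag{2.7}$$
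Let $\Omega_D=(1-\partial_\xi^2)^{1/2}$ on $(-\lambda,\infty)$ with a Dirichlet condition, and set $D(t)=1_I\cos(t\Omega_D)1_I$. For $t\ge8\lambda$ its kernel is $\operatorname{Re}\mathcal K^D$, and $\|D(t)\|\le1$ for all $t$. Therefore
$$\|D(t)\|\le C\lambda^3(1+t)^{-3/2}.\tag{2.8}$$
For real $g$ with values in $L^2(I)$, the spectral theorem gives
$$\iint_{s<\tau}\big(g(\tau),D(\tau-s)g(s)\big)\,ds\,d\tau=\tfrac12\Big\|\int e^{is\Omega_D}g(s)\,ds\Big\|^2\ge0.\tag{2.9}$$

Subtract from (2.5) its reflection. By Lemma 2.1, both $Z1_{\xi<-\lambda}$ and $F1_{\mathbb R\setminus I}$ are $O(e^{-\lambda})$ in $L^2$. Hence, for $2(L+3\lambda)\le\tau\le T$, we have in $L^2(I)$
$$Z(\tau)=\operatorname{Re}\int\mathcal K^D\,(Z_0-iZ_1)\,d\xi'-2\int_0^\tau D(\tau-s)F(s)\,ds+O(T^{-4}),\tag{2.10}$$
where $\mathcal K^D$ is evaluated at $t=\tau$.

## 3 Selection mechanisms — dissipation and pointwise decay

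**Passivity.** The next lemma replaces linear stability estimates about a front. It says that the response of the nonlinearity is controlled by the incoming wave.

**Lemma 3.1.** *Let $1\le S\le T$ and $\rho(\tau)=(1+T-\tau)^{-1/2}$. Suppose that $W,G,H\in L^2([T-S,T]\times I)$ satisfy $G^2\le\mu GW$ and*
$$W(\tau)=H(\tau)-2\int_{T-S}^\tau D(\tau-s)G(s)\,ds.$$
*Then $\|\rho G\|+\|\rho W\|\preceq\|\rho H\|$.*

*Proof.* Let $\chi(\tau)=(1+(T-\tau)/\Lambda)^{-1/2}$ with $\Lambda\ge1$. For $s<\tau$,
$$0\le\frac{\chi(\tau)}{\chi(s)}-1\le\Big(\frac{\tau-s}{\Lambda}\Big)^{1/2}.$$
By (2.8) and Young's inequality, $\chi\,(D*G)$ differs from $D*(\chi G)$ by at most $C\lambda^4\Lambda^{-1/2}\|\chi G\|$ in norm. Pair the equation with $\chi^2G$ and use (2.9):
$$\mu^{-1}\|\chi G\|^2\le(\chi G,\chi W)\le\|\chi G\|\,\|\chi H\|+C\lambda^4\Lambda^{-1/2}\|\chi G\|^2.$$
Choosing $\Lambda$ to be a large multiple of $\lambda^8$ gives $\|\chi G\|\le2\mu\|\chi H\|$. The equation and Young's inequality then bound $\chi W$. Finally, $\rho\le\chi\le\Lambda^{1/2}\rho$. ∎

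**Decay.** Let $\Phi(T)=\|F\|_{L^2([T-1,T]\times\mathbb R)}$.

**Proposition 3.2.** *For $T\ge CL$,*
$$\Phi(T)\preceq LT^{-3/2},\qquad \int_T^\infty\!\!\int(1+|\xi|)|F|\preceq LT^{-1/2}.\tag{3.1}$$
*Moreover,*
$$\int_0^\infty\!\!\int(1+|\xi|)|F|\le CL^{1/2}(\log 2L)^C.\tag{3.2}$$

*Proof.* Apply Lemma 3.1 to (2.10), with $W=Z$, $G=F$ and $S=T/2$. Here $H$ collects the data, the sources before time $T/2$, and the error. By (2.7) and (2.8), for $T\ge CL$,
$$\|H(\tau)\|\preceq T^{-3/2}\Big(L+\int_0^{T/4}\|F\|\Big)+\big(1+\tau-\tfrac T2\big)^{-1/2}\sup_{[T/4,T/2]}\Phi.$$
We have $\int\rho^2\preceq1$ and $\int\rho^2(1+\tau-T/2)^{-1}d\tau\preceq T^{-1}$. Hence
$$\Phi(T)\preceq T^{-3/2}\Big(L+\int_0^{T}\|F\|\Big)+T^{-1/2}\sup_{[T/4,T/2]}\Phi.$$
Since $\Phi$ is bounded, three applications of this inequality remove the last term, for $T\ge16CL$.

Lemma 2.1 gives $\int_0^T\|F\|\le CT^{1/2}$, so $\Phi(T)\preceq LT^{-3/2}+T^{-1}$. Integrating this bound, and using Lemma 2.1 up to time $16CL$, yields $\int_0^T\|F\|\preceq L^{1/2}$. Inserting this once more gives $\Phi(T)\preceq LT^{-3/2}$.

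For the moments, split the $\xi$-integral at $|\xi|=10\log(2+s)$:
$$\int(1+|\xi|)|F(s)|\,d\xi\le C\log^{3/2}(2+s)\,\|F(s)\|+C(2+s)^{-9}.$$
Now integrate in $s$, using Lemma 2.1 for $s\le CL$ and the bound on $\Phi$ afterwards. ∎

**The amplitude.** For $m=0,1$ define
$$\mathcal M_m=\int\xi^m(Z_0-iZ_1)\,d\xi-2\int_0^\infty\!\!\int\xi^me^{-is}F\,d\xi\,ds,\qquad A=\sqrt{2/\pi}\,e^{3\pi i/4}\mathcal M_1.\tag{3.3}$$
In the next statement, constants also depend on $L$.

**Proposition 3.3.** *We have $\mathcal M_0=0$. If $S\in[\frac12\sqrt T,\sqrt T]$ and $\tau\in[T-S,T]$, then in $L^2(I)$*
$$Z(\tau)=(\xi+\lambda)\,T^{-3/2}\operatorname{Re}(Ae^{i\tau})-2\int_{T-S}^\tau D(\tau-s)F(s)\,ds+R(\tau),\tag{3.4}$$
*where $\|R(\tau)\|\preceq T^{-3/2}(1+\tau-T+S)^{-1/2}$. In particular, $\|\rho R\|\preceq T^{-7/4}$.*

*Proof.* Evaluate (2.5) at time $T$ on $[-\lambda,1-\lambda]$, where $Z=O(T^{-5})$. By (2.6), $\|1_I\cos(t\Omega)1_I\|\preceq(1+t)^{-1/2}$. So, by (3.1), sources after time $\sqrt T$ contribute $\preceq T^{-3/4}$. For the data and the earlier sources we use the expansion of $\mathcal K$. This gives
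$$\big|(2\pi T)^{-1/2}\operatorname{Re}(e^{i(T+\pi/4)}\mathcal M_0)\big|\preceq T^{-3/4}$$
for all large $T$. Hence $\mathcal M_0=0$.

Next use (2.10). By (2.7) and (3.1), the data and the sources before time $\sqrt T$ contribute
$$\sqrt{2/\pi}\,(\xi+\lambda)\,T^{-3/2}\operatorname{Re}\big[e^{i(\tau+3\pi/4)}(\mathcal M_1+\lambda\mathcal M_0)\big]$$
up to an error $\preceq T^{-7/4}$. By (2.8) and (3.1), sources in $[\sqrt T,T/2]$ contribute $\preceq T^{-7/4}$. Sources in $[T/2,T-S]$ contribute $\preceq T^{-3/2}(1+\tau-T+S)^{-1/2}$, and this bound also dominates $T^{-7/4}$. ∎

Since $\mathcal M_0=0$, replacing $(p,q)(\tau,\xi)$ by $(p,q)(\tau,\xi-\eta)$ multiplies $A$ by $e^\eta$.

*Proof of Theorem 1(ii).* Continuity follows from continuous dependence on finite time intervals and the uniform tail bound (3.1).

For small data, translate the solution by $\eta=\log(1/\varepsilon)$. The translated data are supported in $|\xi-\eta|\le C$, and their norm $E$ is bounded independently of $\varepsilon$. The new amplitude is $A/\varepsilon$. By (3.2), the source term in the new $\mathcal M_1$ is $O(\eta^{1/2}\log^C\eta)=o(\eta)$. The data term is $\eta\varepsilon^{-1}\int(Z_0-iZ_1)+O(1)$, where $Z_0,Z_1$ refer to the untranslated solution. By (A.1) in the Appendix,
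$$\int(Z_0-iZ_1)=(1-i)\int(P_0-iQ_0)=(1-i)\,\varepsilon\,\mathfrak m+O(\varepsilon^2).$$
The formula follows, since $e^{3\pi i/4}(1-i)=i\sqrt2$. ∎

## 4 Wavenumber selection — the invasion front

Solutions with $A\ne0$ exist by Theorem 1(ii). For such a solution and $T\in\{T_j\}$, put
$$z_T(s,y)=z(T+s,\sigma(T)+y),\qquad F_T=e^yN(z_T).$$
We use the seminorms
$$|g|_T^2=\int_{-\sqrt T}^0\int_{\mathbb R}\frac{|g|^2}{1+|s|}\,dy\,ds,$$
which increase with $T$.

**Comparing two solutions.** Let $\tilde z$ be a second solution with $\tilde A\ne0$, possibly equal to $z$. Let $\tilde T\in[T,4T]$ belong to its sequence of times. Translate $\tilde z$ in space by the bounded amount $\sigma(T)-\tilde\sigma(\tilde T)$.

Write (3.4) for $z$ at time $T$, and for the translate at time $\tilde T$. In both cases take $\lambda=10\log T$ and $S=\sqrt T$. Both incoming terms then equal $(\xi+\lambda)e^{\sigma(T)}\cos s$, where $s$ is the time relative to $T$ or $\tilde T$.

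By (2.4), Lemma 3.1 applies to the difference, with $\|\rho H\|\preceq T^{-7/4}$. Multiply the resulting estimate by $e^{-\sigma(T)}=O(T^{3/2})$, and use Lemma 2.1 outside $I$. We obtain
$$|F_T-\tilde F_{\tilde T}|_T+|w\,(z_T-\tilde z_{\tilde T})|_T\preceq T^{-1/4}.\tag{4.1}$$

**Passing to the limit.** Summing (4.1) along the times $T_{2^mj}$, $m\geq 0$, produces a limit $z^\sharp$. With $F^\sharp=e^yN(z^\sharp)$, it satisfies
$$|F_T-F^\sharp|_T+|w\,(z_T-z^\sharp)|_T\preceq T^{-1/4}.\tag{4.2}$$
By (4.1), the limit depends neither on $j$ nor on the solution. It is $2\pi$-periodic in $s$, because $\sigma(T_{j+1})-\sigma(T_j)\to0$. The solution $-z$ has amplitude $-A$, so
$$z^\sharp(s+\pi,y)=-z^\sharp(s,y).$$

To recover $q$, write its equation as $q_\tau+q_\xi+2q=N(z)-z$. Up to an initial term of size $e^{-2\tau}$,
$$q(\tau,\xi)=\int_0^\tau e^{-2t}(N(z)-z)(\tau-t,\xi-t)\,dt.$$
Define $q^\sharp$ by the same integral over $(0,\infty)$, and set $p^\sharp=z^\sharp+q^\sharp$.

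We estimate the difference of the two integrals in the norm of Theorem 1. A shift by $(t,t)$ costs a factor $Ce^t\sqrt{1+t}$ relative to (4.2), so the range $t\le\log T$ contributes $\preceq T^{-1/4}$. For $t>\log T$, the shifted functions have norm at most $C\sqrt{1+t}$, so this range contributes $O(T^{-1})$. This proves the estimate in Theorem 1(i).

The convergence also holds in $L^2_{\rm loc}(\mathbb R^2)$, again because $\sigma(T_{j+1})-\sigma(T_j)\to0$. So the limit solves (2.2) and takes values in $\mathcal R$.

**The leading edge of the front.** We drop the superscript $\sharp$ and write $(\tau,y)$ for the variables of the front. Let $\langle\cdot\rangle$ be the average over a period and $\hat g_n=\langle ge^{-in\tau}\rangle$. Only odd modes occur. Put $\kappa_n=\sqrt{n^2-1}$.

**Lemma 4.1.** *The norm $\|F\|_{L^2([0,2\pi]\times\{|y|>M\})}$ decays exponentially in $M$. For $n\ge3$,*
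$$\int\hat F_1\,dy=\frac1{4i},\qquad \int e^{-i\kappa_ny}\hat F_n\,dy=0,\tag{4.3}$$
$$\hat Z_1(y)=2i\int_{-\infty}^y(y-y')\hat F_1\,dy',\qquad \hat Z_n(y)=-\frac n{\kappa_n}\int e^{-i\kappa_n|y-y'|}\hat F_n\,dy'.\tag{4.4}$$

*Proof.* Lemma 2.1 gives $|F_T|\le CT^3e^{-|y|}$. The first claim follows from (4.2) with $T$ comparable to $e^{M/4}$.

Multiply (3.4) by $e^{-\sigma(T)}$ and put $\ell=\lambda+\sigma(T)$, so that the Dirichlet point is $y=-\ell$. By (2.8) and (4.2), we may replace the solution by the front and extend the time integral to $-\infty$. Thus, in $L^2$ over a period and bounded $y$,
$$Z(\tau)=(y+\ell)\cos\tau-2\int_0^\infty D(t)F(\tau-t)\,dt+o(1)\qquad(T\to\infty).$$
The operator $\int_0^\infty e^{-int}D(t)\,dt$ is the limit of $1_I\,\zeta(\Omega_D^2+\zeta^2)^{-1}1_I$ as $\zeta\to in$ from the right half-plane. For $n=1$ its kernel is $i(\min(y,y')+\ell)$. For $n\ge3$ its kernel is
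$$\frac n{2\kappa_n}\Big(e^{-i\kappa_n|y-y'|}-e^{-i\kappa_n(y+y'+2\ell)}\Big).$$
The functions $\hat Z_n$ do not depend on $\ell$, whereas $\lambda$ can be varied freely in $[5\log T,10\log T]$. So the coefficients of $\ell$ and of $e^{-2i\kappa_n\ell}$ must vanish, which is (4.3). The remaining terms give (4.4). ∎

Since $\hat F_1\not\equiv0$, the front has minimal period $2\pi$. This completes the proof of Theorem 1. The second identity in (4.3) says that no higher harmonic arrives from the leading edge. It is the key to Theorem 2(iii).

## 5 Wavenumber selection — patterns in the wake

### 5.1 Freezing

Let $\mathcal H(p)=\int_0^ph$. Solutions of (2.2) satisfy
$$(\partial_\tau-\partial_\xi)\mathcal H(p)-(\partial_\tau+\partial_\xi)\frac{q^2}2=(q+h(p))f.\tag{5.1}$$
By (2.1), the right side is comparable to $f^2$ and to $(q+h(p))^2$. This identity and the freezing of phases are analogous to tools used for viscous forward–backward diffusion in [17].

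*Proof of Theorem 2(i).* Averaging (5.1) shows that the bounded function $\mathcal E(y)=\langle\mathcal H(p)+q^2/2\rangle$ satisfies
$$-\mathcal E'=\langle(q+h(p))f\rangle.$$
Hence $f$ and $q+h(p)$ lie in $L^2([0,2\pi]\times\mathbb R)$.

Write $\sim$ for equality modulo this space. Following first a right-moving and then a left-moving characteristic, we find
$$q(\tau,y)\sim q(\tau+\tfrac\pi2,y+\tfrac\pi2)\sim-h(p(\tau+\tfrac\pi2,y+\tfrac\pi2))\sim-h(p(\tau+\pi,y))=h(p(\tau,y))\sim-q(\tau,y).$$
So $q$ and $h(p)$ are square integrable. Since $\langle q^2\rangle$ is Lipschitz in $y$, it tends to zero. On almost every left-moving characteristic, $h(p)$ is Lipschitz and square integrable, so it tends to zero as well. Therefore $p$ converges to a zero $U(\theta)$ of $h$, and $U$ inherits antiperiodicity from the front.

We have $\mathcal E(+\infty)=0$. Also $f\not\equiv0$, since otherwise $p$ and $q$ would be constant along characteristics and hence zero. Thus $\langle\mathcal H(U)\rangle=\mathcal E(-\infty)>0$. ∎

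*Proof of Theorem 2(ii).* The solution vanishes for $\tau+\xi<-L$. Integrate (5.1) over $\{\tau>0,\ \tau+\xi<\Theta\}$. This bounds $\iint(q+h(p))^2$ over that region, together with $\int q^2d\tau$ along $\tau+\xi=\Theta$. So $h(p)$ is square integrable along almost every left-moving characteristic. As above, $p$ converges to some $p_\infty\in\{0,\pm p_*\}$.

Let $\epsilon>0$. By part (i) there is $M$ such that
$$\operatorname{sgn}U(\theta)\cdot p^\sharp(\theta-y,y)>\tfrac12(p_c+p_*)\qquad\text{for }y\in[-M-1,-M].$$
This holds for all $\theta\in[0,6\pi]$ with $U(\theta)\neq0$, outside a set of measure $\epsilon$.

By the $L^2_{\rm loc}$ convergence, for large $j$ the solution passes $\pm p_c$, with the same sign, on the corresponding characteristics outside a set of measure $2\epsilon$. The phase is then frozen, so
$$p_\infty(T_j+\sigma(T_j)+\theta)=U(\theta)$$
there. Finally, $\tilde U(T_j+\sigma(T_j)+\cdot)\to U$ in $L^1_{\rm loc}$. ∎

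### 5.2 Threshold kinetics

We now prove Theorem 2(iii); all functions refer to the front. Rescale $(p,q)$ so that $z_c=1$. Then $p_c=\bar q=\frac12$. Also $\bar p\le\frac52$, since $h'\le-\frac12$ beyond $p_c$.

If $F\ne0$, then $|p-q|>1$. So $|p|>\frac12$, and $p$ has the sign of $F$. Freezing now gives
$$|F|=F\,U(\tau+y)/p_*,\qquad\text{and }F=0\text{ where }U(\tau+y)=0.\tag{5.2}$$

**The onset of the nonlinearity.** Put $\delta_n=n-\kappa_n=1/(n+\kappa_n)$, so that $\delta_n\le1.03/(2n)$ for $n\ge3$. The equation $Y_\tau=Z_y-Z$ gives $2in\hat P_n=(in-1)\hat Z_n+\hat Z_n'$. With (4.4), we obtain
$$\begin{aligned}\hat P_1(y)&=\int_{-\infty}^y\big(1+(i-1)(y-y')\big)\hat F_1\,dy',\\ \hat P_n(y)&=\frac{1-i\delta_n}{2i\kappa_n}\int e^{-i\kappa_n|y-y'|}\hat F_n\,dy'-\int_y^\infty e^{-i\kappa_n(y'-y)}\hat F_n\,dy'\qquad(n\ge3).\end{aligned}\tag{5.3}$$
Define
$$B(\tau,y)=P(\tau,y)+\int_y^\infty F(\tau+y-y',y')\,dy'.$$
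By (5.3), $|\hat B_n(y)|\le Cn^{-1}\int(1+|y-y'|)|\hat F_n|\,dy'$. These bounds are summable in $n$, by the Cauchy–Schwarz inequality and Lemma 4.1. So $B$ is continuous and $|B|\le C(1+|y|)$.

Almost every left-moving characteristic starts from $p=0$ at $y=+\infty$, and $P=B$ on it until $|p|$ first reaches $\frac12$. Since $F\not\equiv0$, there is a largest $y_0$ with $\max_\tau|B(\tau,y_0)|\ge\frac12e^{y_0}$. Translate so that $y_0=0$. Then
$$F=0\ \text{ for }y>0,\qquad \max_\tau|p(\tau,0)|=\tfrac12.\tag{5.4}$$
The rescaling and the translation only multiply the first integral in (4.3) by a positive constant.

For $y>0$ we have $\hat Q_n=in\hat P_n-\hat P_n'$, and $\hat P_n$ is a multiple of $e^{-i\kappa_ny}$ when $n\ge3$. Hence
$$\hat p_n(0)=-i\delta_n\hat q_n(0)\qquad(n\ge3).\tag{5.5}$$

**The unstable value does not persist.** Use the coordinates $(\theta,y)$ with $\theta=\tau+y$. In them, (2.3) reads
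$$P_y=F-Q,\qquad 2Q_\theta+Q_y=F-P.$$
Let $\Sigma=\{U=0\}$ and define
$$m_{-1}(\theta)=Q(\theta,0),\qquad m_k(\theta)=\int_{-\infty}^0\frac{|y|^k}{k!}\,Q(\theta,y)\,dy\quad(k\ge0).$$
Then $|m_k|\le\frac12$. For $k\ge0$, the $Q$-equation shows that $m_k$ is Lipschitz, with
$$2m_k'=\int_{-\infty}^0\frac{|y|^k}{k!}(F-P)\,dy-m_{k-1}.$$
For $\theta\in\Sigma$, (5.2) gives $F=0$ and $P=-\int_{-\infty}^yQ$. So, almost everywhere on $\Sigma$,
$$m_0=-P(\cdot,0),\qquad m_{k+1}=m_{k-1}+2m_k'.$$

Define $\tilde m_k$ on the whole circle by the same recursion, starting from $\tilde m_{-1}=Q(\cdot,0)$ and $\tilde m_0=-P(\cdot,0)$. We compute its Fourier coefficients.

- For $n\ge3$, (5.5) and $\delta_n^2-2n\delta_n+1=0$ show that the $n$th coefficient is $(i\delta_n)^{k+1}\hat q_n(0)$. So $\tilde m_k\in H^1$ for $k\ge0$, and its higher harmonics are bounded uniformly in $k$.
- For $n=1$, the recursion has the double root $i$. The coefficient is $(\alpha+\beta k)i^k$, where
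$$\beta=-\hat P_1(0)-i\hat Q_1(0)=i\hat P_1'(0+)=i(i-1)\int\hat F_1\,dy\ne0.$$

Absolutely continuous functions that agree on a set have equal derivatives almost everywhere on that set. By induction, $m_k=\tilde m_k$ almost everywhere on $\Sigma$, for all $k$. But $\operatorname{Re}[(\alpha+\beta k)i^ke^{i\theta}]$ is unbounded in $k$ for every $\theta$, whereas $|m_k|\le\frac12$. Hence $\Sigma$ has measure zero.

**The minimal period.** As in the Sturm–Hurwitz theorem, we play a sign condition against orthogonality. Set $\nu(d)=\langle|F(\cdot,-d)|\rangle$ for $d\ge0$. We derive three inequalities for $\nu$.

First, by (5.5) and $|q|\le\frac12$, the higher harmonics of $p(\cdot,0)$ are bounded by
$$\tfrac12\Big(2\sum_{n\ge3\text{ odd}}\delta_n^2\Big)^{1/2}\le\frac{1.03}{2}\Big(\frac{\pi^2}{16}-\frac12\Big)^{1/2}<0.18.$$
With (5.4), this gives $|\hat p_1(0)|\ge0.16$. By (5.3),
$$\int_0^\infty\big(1+\tfrac32d\big)\,\nu\ge0.16.\tag{5.6}$$

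Second, by (5.2), $F$ has one sign on each left-moving characteristic. Along it, $\int_{-\infty}^yF=P+\int_{-\infty}^yQ$. Since $\bar p+\bar q\le3$,
$$\int_M^\infty\nu\le3e^{-M}\qquad(M\ge0).\tag{5.7}$$

Third, suppose that $g=U/p_*$ has minimal period $2\pi/j$ with $j>1$. By antiperiodicity, $j$ is odd and only odd multiples of $j$ occur as Fourier modes of $g$. With $\delta_{-n}=-\delta_n$, define the real function
$$\varphi(\tau,y)=\sum_n\hat g_n\,e^{in(\tau+y)-i\delta_n(y+3)}.$$
It contains only modes with $|n|\ge3$, so (4.3) gives $\int\langle F\varphi\rangle\,dy=0$. By the Cauchy–Schwarz inequality,
$$|\varphi(\tau,y)-g(\tau+y)|\le|y+3|\Big(\sum_{n\in j(2\mathbb Z+1)}\delta_n^2\Big)^{1/2}\le\frac{1.03\,\pi}{4j}\,|y+3|\le0.27\,|y+3|.$$
Together with (5.2), this gives
$$\int_0^\infty\big(1-0.27\,|d-3|\big)\,\nu\le0.\tag{5.8}$$

These three inequalities are incompatible. Indeed, for all $d\ge0$,
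$$1+\tfrac32d\le40\big(1-0.27\,|d-3|\big)+12.3\,(d-5.8)_+.$$
To see this, check $d=0$ and $d=5.8$, use concavity in between, and note that the two sides have equal slopes beyond $5.8$. Integrating against $\nu$ and using (5.6)–(5.8), we find
$$0.16\le36.9\,e^{-5.8}<0.12.$$
This contradiction shows that $j=1$, and completes the proof of Theorem 2. ∎

## 6 Discussion

**Convergence of the wavenumber.** The phase in Theorem 2(ii) corresponds to the local wavenumber
$$k=k_*+\frac{3}{2(x+t)},$$
in the original variables. The correction is positive and does not depend on $N$. Its sign agrees with the small excess over $k_*$ reported in [18], although the kinetics there are different.

**Dependence on the data.** If $A=0$, Lemma 3.1 applied to (3.4) shows that $z$ tends to zero in $L^2_{\rm loc}$ near $\xi=-\frac32\log\tau$. Any front then lags further behind, and we do not describe it.

**The shape of the ripples.** For general $N$ we have not excluded that $U$ vanishes on a set of positive measure, or that its minimal period is an odd fraction of $2\pi$. For threshold kinetics both are excluded, but we have not determined the number of jumps within a period.

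**Dependence on tumbling rates.** The form (1.3) has infinite codimension, and it enters through the sign condition (2.4). Selection for the Hill-type rate of [18] remains open. The period doubling observed there in some parameter ranges suggests that a restriction on the kinetics is necessary. Theorem 2 rules out such doubling in the class studied here.

## Appendix

**Existence and invariance.** Compose $f$ with the componentwise projection onto $\mathcal R$. The result is globally Lipschitz, so integration along characteristics gives a unique global solution, as in [14, 18]. It depends continuously on the data, has finite speed of propagation, and is Lipschitz for Lipschitz data. By (2.1), the modified kinetics satisfy $\pm f\le0$ when $\pm p\ge\bar p$, and $\pm f\ge0$ when $\pm q\ge\bar q$. So the solution stays in $\mathcal R$.

**Realization by a reversal rate.** Replacing $N$ by $\epsilon N(\cdot/\epsilon)$ shrinks $\mathcal R$. For any positive $u_*\ne v_*$ we may therefore assume that, in the $(u,v)$-plane, $\mathcal R$ lies in the open quadrant and misses the diagonal. Extend $f$ to a Lipschitz function with $f(v,u)=-f(u,v)$ and compact support in the open quadrant. Then $r=Kuv-f/2$ is nonnegative for large $K$ and produces $f$ in (1.1).

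**The initial line.** Choose $\tau_0\in2\pi\mathbb N$ larger than $|\tau|$ on the initial support. The solution, extended by zero outside its cone of influence, has compactly supported Lipschitz values on $\tau=\tau_0$. We take these as data and rename $\tau-\tau_0$ as $\tau$. This changes $T^{-3/2}$ by a factor $1+O(1/T)$, which is absorbed by the remainder in (3.4). The theorems therefore hold with either origin of time.

For data $\varepsilon(u_0,v_0)$, the new data are $O(\varepsilon)$ in the Lipschitz norm, and $F=O(\varepsilon^2)$ between the two lines. By (2.3),
$$(\partial_\tau-\partial_\xi)(e^{-i\tau}P)-i(\partial_\tau+\partial_\xi)(e^{-i\tau}Q)=-(1+i)e^{-i\tau}F.$$
On the original initial line, $d(\xi+\tau)=n_2\,dx$ and $d(\xi-\tau)=n_1\,dx$. Integrating the identity between the two lines gives
$$\int(P_0-iQ_0)\,d\xi=\varepsilon\,\mathfrak m+O(\varepsilon^2).\tag{A.1}$$
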